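\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand\eps\varepsilon
\renewcommand\Re{\mathop{\mathrm{Re}}\nolimits}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}

\begin{document}

\title[The Wehrl entropy bound with optimal remainder]{The generalized Wehrl entropy bound\\ with optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Nicola and Tilli proved that the excess Wehrl entropy of a state controls its squared distance from the coherent states. We find the exact remainder. In every dimension, and for every $T\geq 1/2$, we compute the least Wehrl entropy of a state whose maximal fidelity with a coherent state is $T$, and we determine all minimizers. The same states are optimal for the R\'enyi--Wehrl entropies of order $1\leq q\leq 2$, and of order $0<q<1$ in dimension one, but not for $q>2$. For an arbitrary convex function we obtain an explicit remainder whose leading constant is optimal. The log-Sobolev inequality in the Fock space inherits a remainder with optimal leading constant, independent of the dimension.
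\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq1$. The coherent states are the phase space shifts of a Gaussian,
$$
\phi_{(x_0,\omega_0)}(x):=e^{2\pi i\omega_0\cdot x}\phi(x-x_0)\,,\qquad \phi(x):=2^{d/4}e^{-\pi|x|^2}\,,\qquad x\in\R^d\,.
$$
To a density matrix $\rho$ on $L^2(\R^d)$ (so $\rho\geq0$ and $\Tr\rho=1$) one attaches the Husimi function
$$
u_\rho(z):=\langle\phi_{(x,\omega)},\rho\,\phi_{(x,\omega)}\rangle\,,\qquad z=\sqrt\pi\,(x-i\omega)\in\C^d\,.
$$
It takes values in $[0,1]$ and has integral one with respect to $dm:=dx\,d\omega$. For $\rho=|\phi\rangle\langle\phi|$ it equals $u_0(z):=e^{-|z|^2}$. Wehrl \cite{We} introduced the entropy
$$
S[\rho]:=-\int_{\C^d}u_\rho\ln u_\rho\,dm\,.
$$
Lieb \cite{Li} proved that $S[\rho]\geq d$, and Carlen \cite{Ca} showed that only coherent states give equality.

Closeness to the coherent states can be measured by the maximal fidelity or by the trace distance,
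$$
T=T[\rho]:=\max_{\C^d}u_\rho\,,\qquad
D[\rho]:=\inf_{x_0,\omega_0}\big\|\rho-|\phi_{(x_0,\omega_0)}\rangle\langle\phi_{(x_0,\omega_0)}|\big\|_{S_1}\,.
$$
Clearly $1-T\leq D[\rho]$, and it is shown in \cite{FNT} that
\begin{equation}\label{eq:DT}
D[\rho]^2\leq4(1-T)\,,\qquad\text{with equality for pure states.}
\end{equation}
Building on \cite{GGRT}, Frank, Nicola and Tilli \cite{FNT} proved that $S[\rho]-d\geq c\,(1-T)$ with some $c=c(d)>0$, and hence that
\begin{equation}\label{eq:FNT}
S[\rho]\geq d+c_*D[\rho]^2\,.
\end{equation}
Analogues for $SU(N)$ followed in \cite{GO1,NRT1,NRT2,GO2}, and \cite{Be} contains another proof of \eqref{eq:FNT} for pure states. In all these results it is the exponent that is optimal.

Here we ask for the best possible remainder: how small can $S[\rho]$ be when $T$ is given? The answer involves the Hermite function $\phi_1(x):=2\sqrt\pi\,x_1\phi(x)$ and the states
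$$
\sigma_t:=t\,|\phi\rangle\langle\phi|+(1-t)\,|\phi_1\rangle\langle\phi_1|\,,\qquad
u_{\sigma_t}(z)=\big(t+(1-t)|z_1|^2\big)e^{-|z|^2}\,.
$$
Note that $T[\sigma_t]=t$ if and only if $t\geq1/2$. We call two states \emph{equivalent} if their Husimi functions differ by a translation and a unitary map of $\C^d$.

\begin{theorem}\label{thm:wehrl}
Let $d\geq1$ and let $\rho$ be a density matrix on $L^2(\R^d)$. If $1/2\leq T<1$, then
\begin{equation}\label{eq:wehrl}
S[\rho]\ \geq\ S[\sigma_T]\ =\ d+\ln\frac1T-(1-T)^2\int_0^\infty\frac{e^{-x}\,dx}{T+(1-T)x}\,,
\end{equation}
with equality if and only if $\rho$ is equivalent to $\sigma_T$. Without any restriction on $T$,
\begin{equation}\label{eq:wehrlglobal}
S[\rho]\ \geq\ d+\frac{1-T^2}2\ \geq\ d+\frac14D[\rho]^2-\frac1{32}D[\rho]^4\,.
\end{equation}
\end{theorem}

\begin{remarks}\label{rem:wehrl}
(a) The remainder in \eqref{eq:wehrl} is attained for each $T$, and it does not depend on $d$.\\
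(b) The constant $1/4$ in \eqref{eq:wehrlglobal} is optimal in every dimension, even for pure states. Indeed, a pure squeezed Gaussian has $S=d-\ln(1-D^2/4)$.\\
(c) For $d=1$, De Palma \cite{DP} minimized $S$ among states with a given spectrum. His theorem yields $S[\rho]\geq S[\sigma_t]$ if all eigenvalues of $\rho$ are at most $t$, where $t\geq1/2$. A spectral condition of this kind excludes all pure states and says nothing about \eqref{eq:FNT}. Theorem \ref{thm:wehrl} uses only the expectations of $\rho$ in coherent states.\\
(d) We do not determine the minimum of $S$ for $T<1/2$, nor the best constant in \eqref{eq:FNT}. Since $D\leq2$, the bound \eqref{eq:wehrlglobal} and the example $\rho=|\phi_1\rangle\langle\phi_1|$ show that in every dimension this constant lies between $1/8$ and $\gamma_E/(4-4/e)<0.229$, where $\gamma_E$ is Euler's constant. For $d=1$ it is at least $0.175$; see Remark \ref{rem:d1}.
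\end{remarks}

Theorem \ref{thm:wehrl} is the case $q=1$ of a result on R\'enyi--Wehrl entropies. For $q>0$ put
$$
\Delta_q[\rho]:=\frac1{q-1}\Big(1-q^d\int_{\C^d}u_\rho^q\,dm\Big)\quad(q\neq1)\,,\qquad \Delta_1[\rho]:=S[\rho]-d\,.
$$

\begin{theorem}\label{thm:renyi}
Let $\rho$ be a density matrix on $L^2(\R^d)$.
\begin{itemize}
\item[a)] Assume that $1\leq q\leq2$, or that $0<q<1$ and $d=1$. If $1/2\leq T<1$, then
\begin{equation}\label{eq:renyi}
\Delta_q[\rho]\geq\Delta_q[\sigma_T]\,.
\end{equation}
For $q<2$, equality holds if and only if $\rho$ is equivalent to $\sigma_T$.
\item[b)] If $q\geq1$ and $p=\max\{q,2\}$, then $\Delta_q[\rho]\geq(1-T^p)/p$, whatever the value of $T$.
\end{itemize}
\end{theorem}

The restriction $q\leq2$ is necessary. At $q=2$ certain pure states give equality in \eqref{eq:renyi} as well, and for $q>2$ they violate it (Proposition \ref{prop:cat}). Thus for $d=1$ the theorem covers exactly the orders for which \eqref{eq:renyi} is true.

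Finally, let $\Phi:[0,1]\to\R$ be continuous and convex, with $\Phi(0)=0$ and $\int\Phi(u_0)\,dm>-\infty$. By a theorem of Lieb and Solovej \cite{LiSo},
$$
\Delta_\Phi[\rho]:=\int_{\C^d}\Phi(u_0)\,dm-\int_{\C^d}\Phi(u_\rho)\,dm\in[0,\infty]\,.
$$
The main theorem of \cite{FNT} states that $\Delta_\Phi[\rho]\geq c_\Phi D[\rho]^2$ for some $c_\Phi>0$, unless $\Phi$ is linear. To state our refinement, we set
$$
P(u):=u\,\Phi'(u-)-\Phi(u)\,,\qquad
u_t^\pm:=\Big(\sqrt{t\,u_0}\pm\sqrt{(1-t)(1-u_0)}\Big)_+^2\,,
$$
with $P(0):=0$. The function $P$ is nonnegative, nondecreasing and left continuous.

\begin{theorem}\label{thm:general}
Let $\Phi$ be as above and not linear. For every density matrix $\rho$,
\begin{equation}\label{eq:general}
\Delta_\Phi[\rho]\geq\int_T^1k_\Phi(t)\,dt\,,\qquad k_\Phi(t):=t\int_{\C^d}P(u_t^-)\Big(\frac{u_0}{u_t^+}\Big)^2dm\,.
\end{equation}
Moreover, $\liminf_{t\to1}k_\Phi(t)\geq C_\Phi:=\int P(u_0)\,dm\in(0,\infty]$, and
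\begin{equation}\label{eq:asymp}
\liminf_{D[\rho]\to0}\frac{\Delta_\Phi[\rho]}{D[\rho]^2}=\frac{C_\Phi}4\,.
\end{equation}
\end{theorem}

By \eqref{eq:DT}, this contains the theorem of \cite{FNT}, and the remainder in \eqref{eq:general} is optimal to leading order.

We do not use the isoperimetric analysis of level sets on which \cite{FNT} rests. Instead, in the spirit of Bakry and \'Emery \cite{BaEm}, we let $u_\rho$ evolve by an Ornstein--Uhlenbeck flow, and we compare the rate at which the entropy falls with the rate at which $T$ rises. Related ideas are Carlen's formula for the Fisher information of a pure state \cite{Ca} and the transport approach to the Lieb--Solovej theorem of De Philippis and Shenfeld \cite{DeSh}. The comparison of the two rates is a weighted mean value inequality for a Wronskian. When $d\geq2$, the exact result requires a flow whose speeds are adapted to the state, and also a reduction to one variable. The latter is modelled on Klartag's complex version \cite{Kl} of Eldan's stochastic localization \cite{El}.

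Two further connections should be mentioned. The second variation of generalized Wehrl entropies at a coherent state, which is related to \eqref{eq:asymp}, was computed for $SU(N)$ in \cite{NRT2}. Also, $2^d\int u_\rho^2\,dm$ is the acceptance probability of the two-copy test for coherent states studied in \cite{Iy,Ya,Br}, so the case of pure states with $q=2$ overlaps with that line of work.

Section \ref{sec:flow} contains the proofs of Theorem \ref{thm:general} and Theorem \ref{thm:renyi} b). Theorem \ref{thm:renyi} a) is proved in Sections \ref{sec:mean} and \ref{sec:proof}, and Section \ref{sec:logsob} gives an application to the Fock space.

\section{A monotonicity formula}\label{sec:flow}

Let $d\gamma:=e^{-|z|^2}dm$ and let $\|\cdot\|$ be the norm of $L^2(\gamma)$. By the spectral theorem and the Bargmann transform, the Husimi functions are exactly the functions
$$
u=f\,e^{-|z|^2}\,,\qquad f=|F|^2\,,
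$$
where $F$ is an entire function with values in a Hilbert space and $\|F\|=1$. We may take this Hilbert space to be infinite-dimensional. Write $\partial_v=\sum_jv_j\partial_{z_j}$ and $|a\wedge b|^2=|a|^2|b|^2-|\langle a,b\rangle|^2$. We use two nonnegative Hermitian forms in $v\in\C^d$,
$$
\Omega_z(v):=\partial_v\bar\partial_v\ln f(z)=\frac{|F\wedge\partial_vF|^2}{f^2}(z)\,,\qquad
K(v):=\int_{\C^d}P(u(z))\,\Omega_z(v)\,dm(z)\,.
$$
The first is defined off the null set $\{f=0\}$. Replacing $F$ by $F(z+a)e^{-\bar a\cdot z-|a|^2/2}$ translates $u$ and $\Omega$ and leaves $K$ unchanged. We can therefore move any maximum point of $u$ to the origin.

Fix an orthonormal basis $e_1,\dots,e_d$ of $\C^d$ and speeds $\lambda_1,\dots,\lambda_d>0$. For $\tau\geq0$ let
$$
F_\tau(z):=F\Big(\sum_j\big(e^{-\lambda_j\tau/2}z_j+\sqrt{1-e^{-\lambda_j\tau}}\,\zeta_j\big)e_j\Big)\,,
$$
regarded as a vector-valued element of $L^2(d\gamma(\zeta))$. Then $F_\tau$ is entire and $\|F_\tau\|=1$, so it defines a state $\rho_\tau$, the output of a pure loss channel. We write $f_\tau,T_\tau,\Omega^\tau,K_\tau$ for the associated objects and $u(\tau,\cdot)$ for its Husimi function. The flow is \emph{isotropic} if all $\lambda_j=1$.

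\begin{lemma}\label{lem:flow}
For all $\tau\geq0$,
\begin{equation}\label{eq:dissip}
\Delta_\Phi[\rho]=\Delta_\Phi[\rho_\tau]+\int_0^\tau\sum_j\lambda_jK_{\tau'}(e_j)\,d\tau'\,.
\end{equation}
The function $T_\tau$ is nondecreasing and locally Lipschitz, it tends to $1$ as $\tau\to\infty$, and its right derivative is
\begin{equation}\label{eq:Tdot}
\dot T_\tau=T_\tau\max\Big\{\sum_j\lambda_j\Omega^\tau_z(e_j):\ u(\tau,z)=T_\tau\Big\}\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $f_\tau$ is the Ornstein--Uhlenbeck evolution of $f$. Hence $u(\tau,\cdot)$ is a rescaled Gaussian convolution of $u_\rho$, and
\begin{equation}\label{eq:FP}
\partial_\tau u=\sum_j\lambda_j\big(\partial_j\bar\partial_ju+\Re(z_j\partial_ju)+u\big)\,.
\end{equation}
A Husimi function vanishes at infinity and has bounded derivatives of all orders. So $u$ is smooth up to $\tau=0$, and it vanishes at infinity uniformly for bounded $\tau$. The Lipschitz property and \eqref{eq:Tdot} now follow from \eqref{eq:FP} and the rule for differentiating a maximum over a compact set. Also $u(\tau,0)=f_\tau(0)\to\|F\|^2=1$.

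Suppose that $\Phi$ is smooth and vanishes near $0$. All integrands below then have compact support. Integrating by parts and using $P'(u)=u\Phi''(u)$, we get
$$
\frac d{d\tau}\int\Phi(u)\,dm=\sum_j\lambda_j\int\big(P(u)-\Phi''(u)|\partial_ju|^2\big)dm
=\sum_j\lambda_j\int P(u)\big(1+\partial_j\bar\partial_j\ln u\big)dm\,,
$$
which gives \eqref{eq:dissip}. Now fix $0<y<1$ and let $\Phi''$ run through probability densities supported in $(y,y+1/n)$. By dominated convergence, \eqref{eq:dissip} holds for $\Phi(u)=(u-y)_+$, for which $P(u)=y\mathbf 1_{u>y}$. Linear functions contribute nothing to \eqref{eq:dissip}. The general case follows by Tonelli's theorem from
\[
\Phi(u)=\Phi(1)u-\int_{(0,1)}\big(\min\{u,y\}-uy\big)\,\Phi''(dy)\,,\qquad P(u)=\int_{(0,u)}y\,\Phi''(dy)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
Let $k\geq0$ be a Borel function on $(0,1)$. Suppose that $K\geq Tk(T)\,\Omega_z$ for every state with $T<1$ and every maximum point $z$ of its Husimi function. Then $\Delta_\Phi[\rho]\geq\int_T^1k(t)\,dt$ for all $\rho$.
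\end{lemma}

\begin{proof}
Put $k(1)=0$. For the isotropic flow, Lemma \ref{lem:flow} gives
\[
\Delta_\Phi[\rho]\geq\int_0^\infty\Tr K_\tau\,d\tau\geq\int_0^\infty k(T_\tau)\dot T_\tau\,d\tau=\int_T^1k(t)\,dt\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u(0)=T$. By the Cauchy--Schwarz inequality for the Taylor series, $|F(z)-F(0)|^2\leq(1-T)(e^{|z|^2}-1)$. Hence $u_T^-\leq u\leq u_T^+$. Since $u_T^\pm$ are radial and $|F\wedge\partial_vF|^2$ is subharmonic,
$$
K(v)\geq\int P(u_T^-)\Big(\frac{u_0}{u_T^+}\Big)^2|F\wedge\partial_vF|^2\,dm\geq Tk_\Phi(T)\,\Omega_0(v)\,.
$$
So \eqref{eq:general} follows from Lemma \ref{lem:compare}. As $P$ is lower semicontinuous, Fatou's lemma gives $\liminf_{t\to1}k_\Phi(t)\geq C_\Phi$. We have $C_\Phi>0$ because $P>0$ near $1$. Together with \eqref{eq:DT} this proves the lower bound in \eqref{eq:asymp}.

For the upper bound take a pure squeezed Gaussian. Its Husimi function is a Gaussian of height $T$ and integral one, so $\int\Phi(u)\,dm=T^{-1}\int\Phi(Tu_0)\,dm$. Therefore
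$$
\Delta_\Phi[\rho]=\int_T^1\int P(tu_0)\,dm\,\frac{dt}{t^2}\leq\frac{1-T}T\,C_\Phi=\frac{C_\Phi}{4T}\,D[\rho]^2\,,
$$
and we let $T\to1$.
\end{proof}

From now on $\Phi(u)=q^du^q/(q-1)$, or $\Phi(u)=u\ln u$ if $q=1$. Then $\Delta_\Phi=\Delta_q$ and $P(u)=q^du^q$. If $u$ attains its maximum $T<1$ at the origin, we set
\begin{equation}\label{eq:scale}
\begin{gathered}
s:=2-q\,,\qquad\mu:=\frac{1-T}{qT}\,,\qquad G(z):=T^{-1/2}F(z/\sqrt q)\,,\qquad g:=|G|^2\,,\\
L(v):=\int|G\wedge\partial_vG|^2g^{-s}\,d\gamma\,.
\end{gathered}
\end{equation}
Then $g(0)=1$, and $\langle G(0),\partial_vG(0)\rangle=0$ because the origin is a critical point. A change of variables gives
\begin{equation}\label{eq:scale2}
K(v)=qT^qL(v)\,,\qquad\Omega_0(v)=q\,|\partial_vG(0)|^2\,,\qquad q^d\!\int u^q\,dm=T^q\!\int g^q\,d\gamma\,.
\end{equation}
Expanding $F$ in homogeneous polynomials, we also see that
\begin{equation}\label{eq:mass}
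\|G\|^2\leq1+\mu\leq1/T\qquad\text{if }q\geq1\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:renyi} b)]
Let $W=G\wedge\partial_vG$, so that $|W(0)|=|\partial_vG(0)|$. If $1\leq q\leq2$, then subharmonicity, the Cauchy--Schwarz and Jensen inequalities and \eqref{eq:mass} give
$$
|W(0)|^2\leq\Big(\int|W|\,d\gamma\Big)^2\leq L(v)\int g^s\,d\gamma\leq T^{-s}L(v)\,.
$$
If $q\geq2$, then $|W|^2g^{q-2}$ is subharmonic, so $|W(0)|^2\leq L(v)$. In both cases $K\geq T^p\,\Omega_0$, and Lemma \ref{lem:compare} applies with $k(t)=t^{p-1}$.
\end{proof}

\section{Weighted mean value inequalities}\label{sec:mean}

For the exact result we need estimates of $|W(0)|$ that lose nothing when $g=1+\mu|z_1|^2$. Let $X$ be an exponential random variable of mean one. Given $\mu>0$ and $s>0$, put
$$
\ell(x):=1+\mu x\,,\qquad\kappa:=\E\,\ell(X)^{-s}\,,\qquad h:=\frac{\ell^{-1-s}}\kappa\,,\qquad
c_\alpha:=\frac{\E[h(X)X^\alpha]}{\E X^\alpha}\quad(\alpha\geq0)\,.
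$$
The number $c_\alpha$ is the mean of the decreasing function $h$ under the Gamma law of shape $1+\alpha$. It is therefore strictly decreasing in $\alpha$. We also have
\begin{equation}\label{eq:c0c1}
c_0+\mu c_1=1\,.
\end{equation}

\begin{lemma}\label{lem:c}
If $\mu\leq1$ and $s\leq1$, then $c_0<3c_1$ and $c_{1/2}<2c_1$.
\end{lemma}

\begin{proof}
We have $-h'=(1+s)\mu h/\ell<2h$ on $(0,\infty)$. An integration by parts gives $c_0=\E[X(h-h')(X)]<3c_1$. Since $\E\sqrt X=\sqrt\pi/2$, the Cauchy--Schwarz inequality then gives $c_{1/2}\leq2\sqrt{c_0c_1/\pi}<2c_1$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $0<s\leq1$. Let $A,B,W$ be scalar entire functions on $\C^r$ with $A,B\in L^2(\gamma)$ and $g:=|A|^2+|B|^2\not\equiv0$. Let $m_n$ be the squared norm of the homogeneous part of degree $n$ of $(A,B)$. Then
\begin{equation}\label{eq:mean}
\kappa\,|W(0)|^2\leq\Lambda^s\int_{\C^r}|W|^2g^{-s}\,d\gamma
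\end{equation}
in each of the following cases:
\begin{itemize}
\item[a)] $r\in\{1,2\}$ and $\Lambda=\sum_{n\geq0}c_{n/r}\,m_n$;
\item[b)] $r$ is arbitrary and $\Lambda=c_0|A(0)|^2+c_1\|A-A(0)\|^2+c_0\|B\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Under $\gamma$, the variable $Y=|z|^2$ has the Gamma law of shape $r$. The mean of $g$ over the sphere $|z|^2=Y$ is $Z:=\sum_nm_nY^n/\E Y^n$. On each sphere, subharmonicity and the Cauchy--Schwarz and Jensen inequalities show that the mean of $|W|^2g^{-s}$ is at least $|W(0)|^2Z^{-s}$. Thus
$$
\int|W|^2g^{-s}\,d\gamma\geq|W(0)|^2\,\E Z^{-s}\,.
$$
We now couple $Y$ with $X$. If $r=1$, take $Y=X$. If $r=2$, take $Y=2\sqrt{XV}$, where $V$ is independent of $X$ and has the Gamma law of shape $3/2$. This $Y$ has the right law, because $\E Y^n=(n+1)!$ by Legendre's duplication formula. In both cases $\E[h(X)Y^n]/\E Y^n=c_{n/r}$, so $\E[h(X)Z]=\Lambda$. By H\"older's inequality,
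$$
\kappa^{1+s}=\big(\E\,\ell(X)^{-s}\big)^{1+s}\leq\big(\E[\ell(X)^{-1-s}Z]\big)^s\,\E Z^{-s}=\kappa^s\Lambda^s\,\E Z^{-s}\,.
$$
This proves \eqref{eq:mean}.

b) For $a,b\geq0$ let $R(a,b):=\max_{0\leq\theta\leq1/\kappa}(2\theta a-\kappa\theta^2b^s)$. Then
\begin{equation}\label{eq:R}
0\leq R(a,b)\leq\frac{a^2}{\kappa\,b^s}\quad(b>0)\,,\qquad|R(a,b)-R(a',b')|\leq\frac{2|a-a'|+|b-b'|^s}\kappa\,.
\end{equation}
For $U=(A,B,W)$ with $W\in L^1(\gamma)$ we shall prove
\begin{equation}\label{eq:J}
J(U):=\int R(|W|,g)\,d\gamma+s\Lambda+1-s-2\Re W(0)\geq0\,.
\end{equation}
This implies \eqref{eq:mean}. Indeed, we may assume that the integral in \eqref{eq:mean} is finite, and then $W\in L^1(\gamma)$ by the Cauchy--Schwarz inequality. By homogeneity we may also assume that $\Lambda=1$ and $W(0)=1$. Then \eqref{eq:mean} follows from \eqref{eq:J} and \eqref{eq:R}.

\step{I} Suppose that $U$ depends only on $z_1$. Choose $\theta=w:=\ell(|z_1|^2)^{-s}/\kappa$, a radial probability density with respect to $\gamma$. Then $\int w|W|\,d\gamma\geq|W(0)|$, and by Jensen's inequality
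$$
\kappa\int w^2g^s\,d\gamma=\int\Big(\frac g\ell\Big)^sw\,d\gamma\leq\Big(\sum_nc_nm_n\Big)^s\leq\Lambda^s\leq s\Lambda+1-s\,.
$$
Hence $J(U)\geq0$.

\step{II} Fix $n$ and $\eps>0$. On the space of triples of polynomials of degree at most $n$, the function
$$
J_\eps(U):=J(U)+\eps\|U\|^2+\eps\sum_i\|\partial_iU\|^2
$$
is continuous and tends to $+\infty$ at infinity. Let $U$ be a minimizer. After a unitary change of variables, $\partial_jA(0)=0$ for all $j\geq2$. Fix such a $j$. For $0<\tau<1$ and $\zeta\in\C$, let $U_{\tau,\zeta}$ be obtained from $U$ by replacing $z_j$ with $\sqrt{1-\tau}\,z_j+\sqrt\tau\,\zeta$.

Average $J_\eps(U_{\tau,\zeta})$ with respect to $d\gamma(\zeta)$. This reproduces $W(0)$, the $\gamma$-integral of any function of the values of $U$, and $\|\partial_iU\|^2$ for $i\neq j$. It multiplies $\|\partial_jU\|^2$ by $1-\tau$. Since $\Lambda=(c_0-c_1)|A(0)|^2+c_1\|A\|^2+c_0\|B\|^2$, we obtain
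\begin{align*}
0&\leq\int J_\eps(U_{\tau,\zeta})\,d\gamma(\zeta)-J_\eps(U)\\
&=-\eps\tau\|\partial_jU\|^2+s(c_0-c_1)\Big(\int|A(\sqrt\tau\,\zeta e_j)|^2\,d\gamma(\zeta)-|A(0)|^2\Big)\,.
\end{align*}
The last bracket is $O(\tau^2)$ because $\partial_jA(0)=0$. Hence $\partial_jU=0$ for all $j\geq2$, and $\min J_\eps\geq0$ by Step I. Letting $\eps\to0$ proves \eqref{eq:J} for polynomials.

\step{III} The Fej\'er means of $\vartheta\mapsto U(e^{i\vartheta}z)$ at $\vartheta=0$ are polynomials in $z$, and they converge to $U$ in $L^2(\gamma)\times L^2(\gamma)\times L^1(\gamma)$. By \eqref{eq:R}, the inequality \eqref{eq:J} passes to the limit.
\end{proof}

For $q<1$ the bound \eqref{eq:mass} is not available. We replace it by a bound on $\int g^q\,d\gamma$, combined with a Schwarz lemma for geometric means.

\begin{lemma}\label{lem:small}
Let $0<q<1$ and $s=2-q$. Let $G,W$ be entire functions on $\C$ with values in Hilbert spaces, and let $g=|G|^2$. Assume that $g(0)=1$, $W(0)\neq0$ and $\int g^q\,d\gamma\leq\E\,\ell(X)^q$. Then
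$$
\kappa\,|W(0)|^2\leq\int_\C|W|^2g^{-s}\,d\gamma\,,
$$
and the inequality is strict unless $g=1+\mu|z|^2$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the geometric mean of $g$ on the circle $|z|^2=x$. We first show that $(M(x)-1)/x$ is nondecreasing. Suppose that $g>0$ on this circle. Solving the Dirichlet problem for $\ln g$, we find a zero-free holomorphic function $O$ on the closed disk with $|O|^2=g$ on the circle and $|O(0)|^2=M(x)$. The function $\Theta=G/O$ has norm one on the circle, and $|\Theta(0)|^2=1/M(x)$. For $0<\lambda<1$, the quotient $M(\lambda x)/M(x)$ is the geometric mean of $|\Theta|^2$ on $|z|^2=\lambda x$. We bound it by the arithmetic mean and use Parseval's identity:
$$
\frac{M(\lambda x)}{M(x)}\leq|\Theta(0)|^2+\lambda\big(1-|\Theta(0)|^2\big)\,.
$$
This says that $M(\lambda x)-1\leq\lambda(M(x)-1)$. By continuity it holds for all $x$.

Consequently there is an $x_*\in[0,\infty]$ with $M\leq\ell$ on $(0,x_*)$ and $M\geq\ell$ on $(x_*,\infty)$. By convexity of $y\mapsto y^{-s/q}$,
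\begin{equation}\label{eq:cross}
M^{-s}-\ell^{-s}\geq\frac sq\,\frac{\ell^q-M^q}{\ell^2}\geq\frac sq\,\frac{\ell^q-M^q}{\ell(x_*)^2}\,,
\end{equation}
where the last term is zero if $x_*=\infty$. Jensen's inequality on circles gives $\E M(X)^q\leq\int g^q\,d\gamma\leq\E\,\ell(X)^q$. Hence $\E M(X)^{-s}\geq\kappa$. Since $\ln|W|$ is subharmonic, Jensen's inequality on circles also gives
$$
\int|W|^2g^{-s}\,d\gamma\geq|W(0)|^2\,\E M(X)^{-s}\geq\kappa\,|W(0)|^2\,.
$$
If equality holds, then $M=\ell$ by strict convexity in \eqref{eq:cross}. Thus $\E M(X)^q=\int g^q\,d\gamma$, so $g$ is constant on circles and $g=\ell(|z|^2)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\Psi_q(t):=\Delta_q[\sigma_t]$ and $N_t:=t+(1-t)X/q$. Then
$$
\Psi_q(t)=\frac{1-\E N_t^q}{q-1}\quad(q\neq1)\,,\qquad\Psi_1(t)=1-t-\E[N_t\ln N_t]\,.
$$
Applying the identity $\E\psi(X)=\psi(0)+\E\psi'(X)$ twice gives the formula for $S[\sigma_T]$ in \eqref{eq:wehrl}. The identity $\E[(X-1)\psi(X)]=\E[X\psi'(X)]$ gives
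$$
k_q(t):=-\Psi_q'(t)=t\,\E N_t^{q-2}\,.
$$
In particular, with $s$ and $\mu$ as in \eqref{eq:scale},
\begin{equation}\label{eq:kkappa}
Tk_q(T)=T^q\kappa\,.
\end{equation}
Since $\Psi_2(t)=(1-t^2)/2$, the case $q=2$ of \eqref{eq:renyi} is contained in part b). So let $q<2$.

Given $\rho$, choose an orthonormal basis $e_1,\dots,e_d$ that diagonalizes $K$, with $K(e_j)>0$ for $j\leq r$ and $K(e_j)=0$ for $j>r$. For $q\geq1$ the form $K$ is finite, since
$$
K(v)\leq q^d\int\min_{c\in\C}|\partial_vF-cF|^2\,d\gamma\leq q^d\|\partial_vF-(\bar z\cdot v)F\|^2=q^d|v|^2\,.
$$
For $q<1$ we have $d=1$, and $K$ is a number in $[0,\infty]$.

In several dimensions we do not prove the hypothesis of Lemma \ref{lem:compare} with $k=k_q$. We prove that it holds on average, when direction $j$ is given the weight $1/K(e_j)$.

\begin{proposition}\label{prop:key}
Let $1/2\leq T<1$ and $r\geq1$. Assume that $1\leq q<2$, or else that $0<q<1$, $d=1$ and $\Delta_q[\rho]\leq\Psi_q(T)$. Then, at every maximum point $z$ of $u_\rho$,
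\begin{equation}\label{eq:key}
Tk_q(T)\sum_{j=1}^r\frac{\Omega_z(e_j)}{K(e_j)}\leq r\,.
\end{equation}
Equality implies that $\rho$ is equivalent to $\sigma_T$.
\end{proposition}

\begin{proof}
We may assume that $z=0$, and we use the notation \eqref{eq:scale}. If $q<1$, then by \eqref{eq:scale2} the hypothesis $\Delta_q[\rho]\leq\Psi_q(T)$ reads $\int g^q\,d\gamma\leq\E\,\ell(X)^q$. The claim then follows from \eqref{eq:kkappa} and Lemma \ref{lem:small} with $W=G\wedge G'$; it is trivial if $W(0)=0$. From now on let $1\leq q<2$, so that $0<s\leq1$ and $\mu\leq1$.

\step{I} We remove the kernel of $K$. Write $z=(z',z'')\in\C^r\times\C^{d-r}$ and $\tilde G(z'):=G(z',0)$. Let $\tilde L$ be the form on $\C^r$ defined by \eqref{eq:scale} with $\tilde G$ in place of $G$.

For $j>r$ we have $G\wedge\partial_jG\equiv0$. Fix $z'$ with $\tilde G(z')\neq0$. The line spanned by $G(z',z'')$ is then constant on the connected set $\{z'':G(z',z'')\neq0\}$. Thus $G(z)=\chi(z)\tilde G(z')$, where $\chi$ is scalar and holomorphic on $\{\tilde G\neq0\}\times\C^{d-r}$, and $\chi(z',0)=1$. For $v\in\C^r$ the integrand of $L(v)$ is $|\chi|^{2q}$ times that of $\tilde L(v)$. By subharmonicity in $z''$,
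$$
L(v)\geq\tilde L(v)\qquad\text{for all }v\in\C^r\,.
$$

\step{II} We project onto planes. Choose a basis $v_1,\dots,v_r$ of $\C^r$ that is orthonormal for $L$ and orthogonal for $\Omega_0$. Then there are orthonormal vectors $\xi_0=G(0),\xi_1,\dots,\xi_r$ and numbers $b_j\geq0$ with $\partial_{v_j}G(0)=b_j\xi_j$. The sum in \eqref{eq:key} is the trace of $\Omega_0$ relative to $K$ on $\C^r$. By \eqref{eq:scale2} and \eqref{eq:kkappa}, the left side of \eqref{eq:key} therefore equals $\kappa\sum_jb_j^2$.

Let $A$ and $B_j$ be the components of $\tilde G$ along $\xi_0$ and $\xi_j$. Then $A(0)=1$, $\nabla A(0)=0$ and $B_j(0)=0$. Put $a:=\|A-1\|^2$ and $\beta_j:=\|B_j\|^2$. By \eqref{eq:mass},
\begin{equation}\label{eq:budget}
1+a+\sum_j\beta_j\leq\|\tilde G\|^2\leq\|G\|^2\leq1+\mu\,.
\end{equation}
Let $g_j:=|A|^2+|B_j|^2$ and $W_j:=A\,\partial_{v_j}B_j-B_j\,\partial_{v_j}A$, so that $W_j(0)=b_j$. The integrand of $\tilde L(v_j)$ is
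$$
|\tilde G|^{2(q-1)}\min_{c\in\C}|\partial_{v_j}\tilde G-c\,\tilde G|^2\,.
$$
Since $q\geq1$, neither factor increases when $\tilde G$ is projected onto the span of $\xi_0$ and $\xi_j$. Hence
\begin{equation}\label{eq:proj}
\int_{\C^r}|W_j|^2g_j^{-s}\,d\gamma\leq\tilde L(v_j)\leq1\,.
\end{equation}

\step{III} We apply Lemma \ref{lem:mean}, using part a) if $r\leq2$ and part b) if $r\geq3$. By \eqref{eq:proj} we get $\kappa b_j^2\leq\Lambda_j^s$. Since $A-1$ has only terms of degree at least two and $B_j$ has no constant term,
$$
\Lambda_j\leq c_0+c_1a+\beta_j\cdot\begin{cases}c_1&\text{if }r=1\,,\\ c_{1/2}&\text{if }r=2\,,\\ c_0&\text{if }r\geq3\,.\end{cases}
$$
By Lemma \ref{lem:c}, the coefficient of $\beta_j$ is at most $rc_1$, and it is strictly smaller if $r\geq2$. Concavity of $y\mapsto y^s$, \eqref{eq:budget} and \eqref{eq:c0c1} now give
$$
\frac\kappa r\sum_jb_j^2\leq\Big(\frac1r\sum_j\Lambda_j\Big)^s\leq\Big(c_0+c_1a+c_1\sum_j\beta_j\Big)^s\leq(c_0+\mu c_1)^s=1\,.
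$$
This is \eqref{eq:key}.

If equality holds, then some $b_j$ is positive, and so is the corresponding $\beta_j$. This forces $r=1$. As $c_n<c_1$ for $n\geq2$, it also forces $A=1$ and $B_1$ linear with $\beta_1=\mu$. By \eqref{eq:budget}, $G$ has no further Taylor terms. Thus $g=1+\mu|z_1|^2$, that is, $u_\rho=u_{\sigma_T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renyi} a)]
Set
$$
\mathcal E[\rho]:=\Delta_q[\rho]-\Psi_q\big(\max\{T[\rho],\tfrac12\}\big)\,.
$$

\step{I} \emph{The inequality for $q<1$ and $d=1$.} Suppose that $T\geq1/2$ and $\mathcal E[\rho]<0$. Along the isotropic flow, $\mathcal E[\rho_\tau]$ is locally absolutely continuous, with derivative $-K_\tau+k_q(T_\tau)\dot T_\tau$. By Proposition \ref{prop:key} this derivative is nonpositive wherever $\mathcal E[\rho_\tau]<0$. (If $K_\tau=0$, then $\Omega^\tau\equiv0$ and the derivative vanishes.) Hence $\mathcal E[\rho_\tau]\leq\mathcal E[\rho]<0$ for all $\tau$. This contradicts $\mathcal E[\rho_\tau]\geq-\Psi_q(T_\tau)\to0$.

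\step{II} \emph{The inequality for $1\leq q<2$.} Let $T<1$ and $\Delta_q[\rho]<\infty$. In the basis that diagonalizes $K$, we run the flow with the constant speeds
$$
\lambda_j=1/K(e_j)\quad(j\leq r)\,,\qquad\lambda_j=1\quad(j>r)\,.
$$
We claim that
\begin{equation}\label{eq:dini}
\limsup_{\tau\downarrow0}\frac{\mathcal E[\rho_\tau]-\mathcal E[\rho]}\tau\leq0\,.
\end{equation}
For $T<1/2$ this is clear from \eqref{eq:dissip}. Let $T\geq1/2$. By Fatou's lemma, $\liminf_{\tau\to0}K_\tau(e_j)\geq K(e_j)$. Moreover $\Omega_z(e_j)=0$ for $j>r$. By Lemma \ref{lem:flow}, the left side of \eqref{eq:dini} is thus at most
\begin{equation}\label{eq:dini2}
-r+Tk_q(T)\max_{u(z)=T}\ \sum_{j=1}^r\frac{\Omega_z(e_j)}{K(e_j)}\,,
\end{equation}
which is nonpositive by Proposition \ref{prop:key}.

Now let $1<q<2$. Let $\mathcal D_n$ be the set of states for which $F$ is a polynomial of degree at most $n$. These are the density matrices on the span of the Hermite functions of degree at most $n$. The set $\mathcal D_n$ is compact and invariant under all our flows. Both $\mathcal E$ and the mean particle number $\mathcal N[\rho]:=\sum_j\|\partial_jF\|^2$ are continuous on it.

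Let $\eps>0$ and let $\rho$ minimize $\mathcal E+\eps\mathcal N$ on $\mathcal D_n$. If $T<1$, then $F$ is not constant, so
$$
\mathcal N[\rho_\tau]=\sum_je^{-\lambda_j\tau}\|\partial_jF\|^2
$$
has a negative derivative at $\tau=0$. By \eqref{eq:dini}, this contradicts minimality. Hence $T=1$, and the minimum is nonnegative. Letting $\eps\to0$ gives $\mathcal E\geq0$ on $\mathcal D_n$.

The union of the $\mathcal D_n$ is dense in trace norm. The trace norm of $\rho-\rho'$ dominates the $L^1$ and $L^\infty$ norms of $u_\rho-u_{\rho'}$, so $T$ and $\Delta_q$ are continuous. Thus $\mathcal E\geq0$ for all states. The case $q=1$ follows by letting $q\downarrow1$, since $(u-u^q)/(q-1)$ then increases to $-u\ln u$.

\step{III} \emph{Equality when $r\geq1$.} Let $1/2\leq T<1$ and $\mathcal E[\rho]=0$. By the previous steps, $\mathcal E[\rho_\tau]\geq0$ along every flow. If $q<1$, this rules out $K=\infty$, by Lemma \ref{lem:flow} and Fatou's lemma. So in all cases the flow of Step II is defined, and \eqref{eq:dini2} must be nonnegative. This means that equality holds in \eqref{eq:key} at some maximum point. Hence $\rho$ is equivalent to $\sigma_T$.

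\step{IV} \emph{There is no equality when $r=0$.} Suppose again that $1/2\leq T<1$ and $\mathcal E[\rho]=0$. Now $F\wedge\partial_jF\equiv0$ for all $j$, so $\rho$ is pure and we may take $F$ scalar. Both rates in Lemma \ref{lem:flow} vanish at $\tau=0$, and we go to second order along the isotropic flow.

Let $H:=(\partial_j\partial_k\ln F)_{j,k}$ on $\{F\neq0\}$, with Hilbert--Schmidt norm $|H|$. We have $H\not\equiv0$, since otherwise $F=ce^{\beta\cdot z}$ and $T=1$. On $\{F\neq0\}$,
$$
\partial_\tau\ln f_\tau\big|_{\tau=0}=\sum_j\big(|\partial_j\ln F|^2-\Re(z_j\partial_j\ln F)\big)\,.
$$
Hence $\tau^{-1}\Tr\Omega_z^\tau\to|H(z)|^2$ locally uniformly on this set. As $\tau\to0$, the maximum points of $u(\tau,\cdot)$ stay bounded and accumulate only at maximum points of $u$. Fatou's lemma and \eqref{eq:Tdot} give
$$
\liminf_{\tau\downarrow0}\frac{\Tr K_\tau}\tau\geq I:=q^d\int u^q|H|^2\,dm>0\,,\qquad
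\limsup_{\tau\downarrow0}\frac{\dot T_\tau}\tau\leq T\max_{u(z)=T}|H(z)|^2\,.
$$
We obtain the contradiction $\mathcal E[\rho_\tau]<0$ for small $\tau$ once we show that
\begin{equation}\label{eq:pure}
I>Tk_q(T)\,|H(z)|^2\qquad\text{at every maximum point }z\,.
\end{equation}
Translating $u$ translates $H$. So we may assume that $z=0$, $H(0)\neq0$ and $I<\infty$.

If $q=1$, then $FH$ is square integrable and holomorphic off the zero set of $F$, hence entire. Thus $I=\|FH\|^2\geq T|H(0)|^2$, and \eqref{eq:pure} follows from $k_1(T)<1$.

If $q\neq1$, then $I=T^q\int|W|^2g^{-s}\,d\gamma$, where $W(z):=G(z)^2H(z/\sqrt q)$ is entire. For $q<1$, \eqref{eq:pure} follows from \eqref{eq:kkappa} and Lemma \ref{lem:small}, because $1+\mu|z|^2$ is not the squared modulus of a scalar holomorphic function. For $q>1$ we apply Lemma \ref{lem:mean} b) to each entry of $W$, with $A=G$ and $B=0$. Since $\nabla G(0)=0$, we have $\|G-G(0)\|^2\leq\mu/q<\mu$. So $\Lambda<1$ by \eqref{eq:c0c1}, and \eqref{eq:pure} follows again.
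\end{proof}

Theorem \ref{thm:wehrl} follows from Theorem \ref{thm:renyi} with $q=1$ and \eqref{eq:DT}. We next show that $q=2$ is the exact threshold.

\begin{proposition}\label{prop:cat}
For $0<\eta\leq1$ let $\rho$ be the pure state with $F(z)=\cosh(\eta z_1)/\sqrt{\cosh\eta^2}$. Then $T=1/\cosh\eta^2>1/2$ and $\Delta_2[\rho]=\Delta_2[\sigma_T]$. If $q>2$ and $\eta$ is small enough, then $\Delta_q[\rho]<\Delta_q[\sigma_T]$.
\end{proposition}

\begin{proof}
We may assume that $d=1$. The maximum of $u_\rho$ is at the origin, since $|\cosh\eta z|^2\leq e^{\eta^2|z|^2}$. For $q=2$, \eqref{eq:scale2} gives
$$
2\int u_\rho^2\,dm=\frac{T^2}4\big\|1+\cosh(\sqrt2\,\eta z)\big\|^2=\frac{T^2}4\big(3+\cosh2\eta^2\big)=\frac{1+T^2}2\,,
$$
which is the asserted equality.

For general $q$, the function
$$
\cosh^q(\eta z/\sqrt q)=1+\frac{\eta^2}2z^2+\frac{3q-2}{24q}\eta^4z^4+\cdots
$$
is holomorphic on $|z|\leq\sqrt q/\eta$. The complement of this disk contributes $O(e^{-c/\eta^2})$ to $\int g^q\,d\gamma$. With $\nu:=1/T-1=\eta^4/2+\eta^8/24+O(\eta^{12})$ we find
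\begin{align*}
\int g^q\,d\gamma&=1+\frac{\eta^4}2+\frac{(3q-2)^2}{24q^2}\eta^8+O(\eta^{12})=1+\nu+\frac{2(q-1)(2q-1)}{3q^2}\nu^2+O(\nu^3)\,.
\end{align*}
The corresponding quantity for $\sigma_T$ is $\E(1+\nu X/q)^q=1+\nu+\frac{q-1}q\nu^2+O(\nu^3)$. The difference is $\frac{(q-1)(q-2)}{3q^2}\nu^2+O(\nu^3)$, which is positive for $q>2$ and small $\nu$.
\end{proof}

\begin{remark}\label{rem:d1}
For $d=1$ one has $\Delta_1[\rho]\geq0.7\,(1-T)$ for all $\rho$, so \eqref{eq:FNT} holds with $c_*=0.175$.

For $T\geq1/2$ this follows from \eqref{eq:wehrl}, because $\Psi_1$ is concave and $\Psi_1(1/2)=0.3949\ldots$.

For $0.3\leq T\leq1/2$, note that $u\leq T$ and subharmonicity give $K\geq T^{-1}\int|F\wedge F'|^2u_0^2\,dm\geq\frac12T\,\Omega_0$ when the maximum is at the origin. Running the flow until $T_\tau=1/2$, we get $\Delta_1[\rho]\geq0.39+\frac12(\frac12-T)\geq0.7\,(1-T)$.

For $T\leq0.3$ we use the function $Q(y):=\int\big((u_0-y)_+-(u_\rho-y)_+\big)dm$. It vanishes at $0$, equals $1-y+y\ln y$ on $[T,1]$, and is concave on $[0,T]$ by \cite[Section 2]{FNT}. Hence
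$$
\Delta_1[\rho]=\int_0^1Q(y)\,\frac{dy}y\geq Q(T)+\int_T^1Q(y)\,\frac{dy}y=\ln\frac1T-(1-T)\geq0.7\,(1-T)\,.
$$
\end{remark}

\section{The logarithmic Sobolev inequality in the Fock space}\label{sec:logsob}

As explained in \cite{FNT}, Wehrl's bound for pure states is equivalent to the log-Sobolev inequality for entire functions, whose optimizers are the exponentials. For a scalar entire function $F$ on $\C^d$ with $\|F\|=1$, let
$$
\delta[F]:=\inf_{c\in\C,\ \beta\in\C^d}\|F-c\,e^{\beta\cdot z}\|\leq1\,.
$$

\begin{theorem}
For every $d\geq1$ and every entire function $F$ on $\C^d$ with $\|F\|=1$,
$$
\int_{\C^d}\sum_j|\partial_jF|^2\,d\gamma\geq\int_{\C^d}|F|^2\ln|F|^2\,d\gamma+\delta[F]^2-\frac12\,\delta[F]^4\,.
$$
In no dimension can the coefficient $1$ of $\delta[F]^2$ be increased.
\end{theorem}

\begin{proof}
We may assume that the left side is finite. Let $\rho$ be the pure state associated with $F$. The functions $e^{\beta\cdot z}$ are the reproducing kernels of the Fock space, so $\delta[F]^2=1-T$. Expanding in monomials gives $\int|z|^2|F|^2\,d\gamma=d+\sum_j\|\partial_jF\|^2$. Hence
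$$
S[\rho]-d=\sum_j\|\partial_jF\|^2-\int|F|^2\ln|F|^2\,d\gamma\,,
$$
and the inequality is \eqref{eq:wehrlglobal}. For $F$ proportional to $e^{\eta z_1^2}$ with $0<\eta<1/2$ we have $S[\rho]-d=-\ln(1-\delta[F]^2)$. Letting $\eta\to0$ proves the last assertion.
\end{proof}

\end{document}
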